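# The complete solution of $x^2+y^3=z^{25}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the only coprime integer solutions of $x^2+y^3=z^{25}$ are the trivial ones and $(\pm3,-2,1)$. Freitas and Stoll obtained this under an unproved hypothesis on five auxiliary equations, and with one use of GRH. We remove both assumptions.

## 1. Introduction

The equation $x^2+y^3=z^n$ has been solved in coprime integers for $n=6$ (classical), $7$ (Poonen–Schaefer–Stoll), $8$ and $9$ (Bruin), $10$ (Brown, Siksek) and $15$ (Siksek–Stoll). For $n=11$ it has been solved under GRH (Freitas–Naskręcki–Stoll). See [FNS] for references.

The one remaining composite exponent that has to be considered is $25$. The best previous result is due to Freitas and Stoll [FS]. They reduce the problem to five equations over sextic fields, which they leave open. Their reduction also uses [St, Theorem 9.1], which assumes GRH.

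**Theorem 1.** *The only solutions of $x^2+y^3=z^{25}$ in coprime integers are*
$$(\pm1,-1,0),\quad(\pm1,0,1),\quad\pm(0,1,1),\quad(\pm3,-2,1).$$

To solve $x^2+y^3=z^n$ for all $n\ge6$, it therefore remains only to treat primes $n\ge 11$.

We start from the unconditional part of [FS], which rests on Edwards' parametrization of $x^2+y^3=z^5$.

**Theorem A** ([FS, §§2–9], omitting the step for their curve $D_0$). *A coprime solution not listed in Theorem 1 leads to one of the following situations.*

*(a) There are coprime integers $u\neq0$ and $v$ such that $v^6-\frac{55+27\sqrt5}{2}u^3v^3-5u^6$ is a fifth power in $\mathbb Q(\sqrt5)$.*

*(b) The solution comes from a point $(u:v)\ne(u_0:v_0)$ for one of the Edwards forms $h$ in the table below. The form $h$ is irreducible of degree 12. It has a factor $H$ of degree 10 over a sextic field $K$, and $H(u,v)/H(u_0,v_0)\in K^{\times5}$.*

| case | number of $h$ in [FS] | $(u_0:v_0)$ | $j_0$ | $j_0 \bmod 25$ |
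|---|---|---|---|---|
| 864a | 24 | $(1:0)$ | $-216$ | 9 |
| 864b | 5, 13 | $(0:1)$ | $-13824$ | 1 |
| 864c | 14, 16 | $(1:-1)$, $(0:1)$ | $1536$ | 11 |
| 54a | 22 | $(1:0)$ | $-3\cdot73^3/2^9$ | 2 |
| 96a | 6, 23 | $(0:1)$ | $28^3/9$ | 3 |

Here $j_0$ is the $j$-invariant of the elliptic curve $W$ attached to $(u_0:v_0)$. Each case is named after the isogeny class of $W$.

We exclude (b) in §§2–7 and (a) in §8. We divide a hypothetical point on a Jacobian as far as possible and then contradict global reciprocity. This is the idea of Selmer group Chabauty, due to McCallum, Poonen–Stoll and Stoll [Mc, PS, St].

The new ingredient is a genus 4 curve over $K$ whose Jacobian has 5-torsion built, after induction to $\mathbb Q$, from Tate twists of $\operatorname{ad}^0W[5]$. Its descent is controlled by an $R=\mathbb T$ theorem and a quintic field. This replaces the fields of degree 60 met in [FS].

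Theorem A is computer-assisted. The new calculations below were done by hand, and the data needed to repeat them are given.

**Notation.** Let $\zeta$ be a primitive fifth root of unity, $\pi=\zeta-1$ and $\varepsilon=(1+\sqrt5)/2$. Put $S=\{2,3,5\}$, and write $H^1_S$ for global classes unramified outside $S$. We write $X(n)$ for Tate twists. On $\mathbb F_5$-modules, the twist $(2)$ is the quadratic twist by $5$.

## 2. The set-up in case (b)

### 2.1. The curve

The $(u:v)$-line is a twist of $X(5)$, and our solution has $j=1728y^3/z^{25}$. Hence, for every prime $\ell$,
$$v_\ell(j)<0\ \Longrightarrow\ v_\ell(j)\equiv v_\ell(1728)\pmod{25}.\tag{1}$$
The letters $x,y,z$ are now free for other uses.

We use classical identities of Klein and Ramanujan; see [Du]. The line has a coordinate $t_2$ over $\overline{\mathbb Q}$, with zero and pole at the roots of $h/H$, such that
$$j=\frac{(s^2+10s+5)^3}{s},\qquad\text{where}\quad \tau_2=t_2^5,\quad s_2=\tau_2^{-1}-11-\tau_2,\quad s=s_1=\frac{125}{s_2}.$$
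Put $Y_2=\tau_2+\tau_2^{-1}$, $Y=Y_1=sY_2/(5\sqrt5)$ and $\tau_1=(Y-s-11)/2$. For $\{i,i'\}=\{1,2\}$ we have
$$s_i=\tau_i^{-1}-11-\tau_i,\qquad Y_i=\tau_i+\tau_i^{-1},\qquad Y_i^2=s_i^2+22s_i+125,$$
$$2\tau_{i'}=5\sqrt5\,Y_i/s_i-11-125/s_i .$$
Where $s_i$ is a 5-adic unit, the binomial series therefore gives a fifth root of $\tau_{i'}$:
$$t_{i'}=\varepsilon^{-1}+\sqrt5\,\Delta,\qquad \Delta\equiv\tfrac12(Y_i/s_i-1)\pmod{\sqrt5}.\tag{2}$$
Here $\Delta$ is a convergent power series in $Y_i$ and $s_i^{-1}$ over $\mathbb Z_5[\sqrt5]$.

Let $s_0,Y_0,b_1,b_2$ be the values of $s,Y,\tau_1,\tau_2$ at $(u_0:v_0)$. Then $K=\mathbb Q(s_0)$ is the field of definition of a subgroup of order 5 of $W$. Let $\eta$ be the square of the Galois character on this subgroup. It is the quadratic character of $K(b_1)=K(Y_0)$, and $\eta(2)$ is that of $K(b_2)$.

Consider the genus 4 curve
$$C:\quad Y^2=s^2+22s+125,\qquad s=s_0w^5,$$
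as a curve over $K$ with coordinates $w$ and $Y/Y_0$. It has good reduction outside $S$ and the rational point $P_0=(1,Y_0)$. Let $J$ be its Jacobian.

On the $(u:v)$-line, $s$ is a constant multiple of $(h/H)^5/H$, and $Y/Y_0$ is defined over $K$. So (b) gives a point $P\in C(K)$. Put
$$\lambda=t_2(u:v)/t_2(u_0:v_0)\in K(b_2).$$
Then $\lambda\neq1$, its norm to $K$ is 1, and $\tau_2(P)=\lambda^5b_2$.

### 2.2. The primes above 5

Since $j_0$ is a 5-adic unit, $K$ has a prime $\mathfrak p$ with $K_{\mathfrak p}=\mathbb Q_5$ at which $s_2(P_0)\equiv j_0\pmod{25}$. Put
$$k=K_{\mathfrak p}(b_2)=\mathbb Q_5\big(\sqrt{j_0(j_0-1728)}\big).$$
In case 864a, $k=\mathbb Q_5$. In the other cases $k$ is the unramified quadratic extension.

Write $b_2=\bar z^{\,5}(1+5\nu)$ with $\bar z\in k$ a root of unity. Then $\nu$ is a unit. Otherwise $j_0\equiv 14,21,7\pmod{25}$ according as $j_0\equiv4,1,2\pmod 5$, contrary to the table. In case 96a use instead that $Y_2(P_0)$ has valuation 1.

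Let $z_0=\bar z(1+T)$ be a fifth root of $b_2$, and put $E=k(z_0)$. Then $T$ is a uniformizer of $E$, and
$$T^5=5(\nu-\Lambda),\qquad \Lambda=T+2T^2+2T^3+T^4.\tag{3}$$
The other five subgroups of order 5 give one further prime $\mathfrak P$ of $K$, with $kK_{\mathfrak P}=E$.

Put $R(z)=z^{-1}-1-z$. At $\mathfrak P$, Ramanujan's identities give
$$s=\frac{R(z)^6}{z^{-5}-11-z^5},\qquad \tau_1=z\,\frac{1-2z+4z^2-3z^3+z^4}{1+3z+4z^2+2z^3+z^4}.\tag{4}$$
Here $z=z_0$ for $P_0$, and $z=\lambda z_0$ for $P$, with $\lambda$ viewed in $k$. Modulo 5, and with $\partial=z\,d/dz$, we have
$$s\equiv R(z)\equiv-\frac{(z-2)^2}{z},\quad \tau_1\equiv z,\quad \frac{\partial s}{s}\equiv-\frac Ys\equiv\alpha(z):=\frac{z+2}{z-2},\quad \partial\alpha\equiv-\frac1s .$$
Let $\bar s\equiv j_0$ be the residue of $s_0$ at $\mathfrak P$, and let $\alpha$ be that of $\alpha(\bar z)$. Then $\alpha^2=(\bar s+2)/\bar s$. If $k\ne\mathbb Q_5$, conjugation in $E/K_{\mathfrak P}$ sends $z_0$ to $-1/z_0$. It negates $\alpha$ and the residue of $\nu$.

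Define the *slope* of a unit $c_0(1+c_1T+\cdots)$ of $E^{\rm ur}$ to be the residue of $c_1$. The slope is a homomorphism that kills fifth powers.

**Lemma 2.** *In $k$ we have $\lambda\equiv1\pmod{25}$, with one possible exception: case 54a, with $v(\lambda-1)=1$ and $\nu\equiv-\alpha\pmod 5$.*

*Proof.* The ratio $s(P)/s_0$ is a fifth power in $E$, and $s_0$ has slope $\alpha\ne\pm1$.

If $\lambda$ is not a unit, then $5\mid v(\lambda)$ by (1). By (4), $s(P)$ is then a fifth power times a unit of slope $\pm1$, which is impossible. If $\lambda\bar z\equiv2$, then $v_E(s(P))\equiv12\pmod5$, which is also impossible. Otherwise $s(P)$ has slope $\alpha(\lambda\bar z)$, so $\lambda\equiv1\pmod5$.

Write $\lambda=1+5\lambda'$, and suppose $\lambda'$ is a unit. Modulo $5T^2$,
$$s(P)/s_0\equiv1+5\lambda'(\alpha-T/\bar s),\qquad(1+aT+\cdots)^5\equiv1+5\big(a^5\nu+(a-a^5)T\big).\tag{5}$$
So $a^5\nu=\lambda'\alpha$ and $a-a^5=-\lambda'/\bar s$ for some $a$ in the residue field. This is impossible if $k=\mathbb Q_5$ (case 864a) or if $\alpha=0$ (case 96a).

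In the other cases conjugation negates $\lambda'$, $\alpha$ and $\nu$ modulo 5. Hence $a^5=-a$ and $\nu\equiv2\alpha\bar s$. For $\bar s=2$ this is the stated exception. For $\bar s=1$ it gives $j_0\equiv21-5\nu\alpha\equiv16\pmod{25}$, which is false in cases 864b and 864c. ∎

## 3. Vanishing of Selmer groups

Write $\operatorname{Sel}(X)\subset H^1_S(X)$ for the classes unramified at every prime above 5.

**Proposition 3.** *We have $\operatorname{Sel}(K,\eta(n))=0$ for odd $n$ in all five cases, and for all $n$ in cases 864a, b, c.*

Put $A=\operatorname{ad}^0W[5]$. The representation $W[5]$ is irreducible and wildly ramified at 5, so its image is $\mathrm{GL}_2(\mathbb F_5)$. We use three local facts.

* At 5, the wild inertia invariants of $A$ form a line on which inertia acts cyclotomically. So $A(m)$ has inertia invariants only for $m\equiv3\pmod4$, and then they form a line.
* At an additive prime $\ell\in\{2,3\}$, inertia acts absolutely irreducibly on $W[5]$ [FS, proof of Lemma 5.1]. So $H^1(\mathbb Q_\ell,A(m))=0$ for all $m$.
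* At a multiplicative prime $\ell\in\{2,3\}$, the inertia invariants of $A$ are $\mathbb F_5(1)$. So $H^1(\mathbb Q_\ell,A)=H^1(\mathbb Q_\ell,A(1))=0$.

The action of $\mathrm{PGL}_2(\mathbb F_5)\cong S_5$ on five letters corresponds to the field
$$F=\mathbb Q(r),\qquad r^5+5r^4+40r^3=j_0 .$$
It has one real place. Its discriminant is $2^43^45^5$ in case 54a and $2^63^45^5$ otherwise. The prime 5 and the multiplicative prime, if there is one, are totally ramified. At additive primes the factorizations are $2=\mathfrak l_2\mathfrak l_2'^{\,4}$ and $3=\mathfrak l_3^2\mathfrak l_3'^{\,3}$.

**Lemma 4.** *The class number of $F$ is prime to 5.*

*Proof.* We first show that several small primes are trivial in $\mathrm{Cl}(F)/5$.

In cases 864a, b, c, the elements $r$ and $r-3$ have norms $j_0$ and $j_0-1728$. These generate $\langle2,3\rangle$ modulo fifth powers. So all four primes above 6 are trivial.

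In case 96a, $F=\mathbb Q(a)$ with $a^2=r-3$ and $3a^5+30a^3+135a=80$. The elements
$$a,\qquad\frac{a^2+3}{a+2},\qquad\frac{a^2+10}{(a+2)(a-1)}$$
are $S$-units of absolute norms $80/3$, $32/3$ and $25/8$. So all four primes above 30 are trivial.

In case 54a we may replace $j_0$ by the invariant $21^3/8$ of a 3-isogenous curve. Then $F=\mathbb Q(a)$ with $a^5+20a^2+30a+6=0$ and $21/r=a^4-a^3+2a^2+18a+12$. We have
$$(a)=\mathfrak l_2\mathfrak l_3,\quad(a+2)=\mathfrak l_2\mathfrak l_3',\quad(a+1)=\mathfrak l_5,\quad\Big(\frac{a-4}{a+3}\Big)=\mathfrak l_2\mathfrak l_3'\mathfrak l_5\mathfrak l_3^{-1}.$$
So these primes are principal.

An unramified cyclic quintic extension of $F$ would have degree $n=25$ and $r_1=5$, and all these primes would split in it. Apply the unconditional Odlyzko–Poitou inequality [Po],
$$\frac{\log|d|}n\ge\gamma_{\rm Euler}+\log4\pi+\frac{r_1}n-\int_0^\infty(1-f)\Big(\frac1{\sinh x}+\frac{r_1}{2n\cosh^2\frac x2}\Big)dx-\frac4n\int_0^\infty f\,dx+\frac4n\sum_{\mathfrak l}c(N\mathfrak l),$$
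with
$$f(x)=e^{-x^2/9},\qquad c(q)=\log q\sum_{m\ge1}\frac{f(m\log q)}{1+q^m}.$$
Since $1-f\le x^2/9$, the first integral is less than $0.541$. The terms before the sum therefore exceed $2.34$. Also $c(2)>0.39$, $c(3)>0.31$ and $c(5)>0.21$.

In the three situations above, the right side thus exceeds $3.46$, $3.38$ and $3.14$ respectively. The left side is less than $3.33$, $3.33$ and $3.05$. This is a contradiction. ∎

**Lemma 5.** *We have $\operatorname{Sel}(\mathbb Q,A(m))=0$ for $m=0,1,2$. In cases 864a, b, c this also holds for $m=3$.*

*Proof.* For $m=0,1,2$, a class unramified at 5 is trivial at 5.

**The twists $m=0,1$.** Consider deformations of $W[5]$ that are flat at 5, unramified outside $S$ and of cyclotomic determinant. By the local facts they are minimal at 2 and 3. By Wiles, Taylor–Wiles and Diamond [Di], their universal ring is the reduced Hecke algebra attached to the weight 2 newforms of level $N_W$ congruent to $W$.

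At levels 54 and 96, every newform is a quadratic twist of that of $W$. At level 864 the sixteen newforms make up four orbits under twisting by characters modulo 12, with $a_{13}=0,-3,1,4$ [LM]. These values are distinct modulo 5. Moreover $W[5]$ is not isomorphic to a nontrivial quadratic twist of itself.

So the universal ring is $\mathbb Z_5$, and the flat Selmer group of $A$ vanishes. By the Greenberg–Wiles formula [DDT, §2], the dual Selmer group in $H^1(A(1))$ has the same dimension. These two groups contain the ones in question.

For the other two twists, let $\Pi$ be the permutation module on five letters and $\Pi^0$ its sum-zero submodule. There is an exact sequence
$$0\to\mathbb F_5\to\Pi^0\to A(2)\to0 .$$
Indeed, the quotient agrees with $A$ on $A_5$, and a transposition has trace $1$ on it and trace $-1$ on $A$.

**The twist $m=2$.** Since $H^2_S(\mathbb Q,\mathbb F_5)=0$, a Selmer class lifts to $H^1_S(\Pi^0)$. After adding a quintic character of conductor 25 if necessary, the lift is unramified at 5.

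Its image in $H^1(\Pi)=\operatorname{Hom}(G_F,\mathbb F_5)$ is then unramified everywhere, because the primes above 6 have norm 2 or 3. By Lemma 4 this image is zero. So the class is inflated from $S_5$. It is trivial on the decomposition group at 5, which contains a Sylow 5-subgroup. Hence it is zero.

**The twist $m=3$.** The obstruction to lifting a Selmer class to $H^1(\mathbb Q,\Pi^0(1))$ lies in $\operatorname{Br}(\mathbb Q)[5]$. It vanishes away from 5, so it is zero.

A lift is an element $c\in F^\times/F^{\times5}$. For every $\ell$, it becomes a fifth power times an element of $\mathbb Q_\ell^{\rm ur}$ in $F\otimes\mathbb Q_\ell^{\rm ur}$. After scaling by a rational number, Lemma 4 lets us take $c$ to be a unit.

The units modulo fifth powers form a plane containing the class of 5. It suffices to exhibit a unit class that violates the condition at $\ell=5$. Then $c$ is rational modulo fifth powers, and the Selmer class is zero.

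Put $\rho=r-1$ in cases 864b, c, and $\rho=r+1$ in case 864a. The equation for $r$ reads $\rho^5+5g(\rho)=0$, where $g(0)$ and $g'(0)$ are 5-adic units. A 5-adic unit satisfying the condition is congruent modulo 5 to a constant times a power of $g(\rho)$. Consider these elements:

| case | element | expansion mod 5, up to a constant |
|---|---|---|
| 864a | $r(r-3)(r+1)/(r+6)$ | $1-\rho^2+\cdots$ |
| 864b | $(r-3)(r+6)$ | $1+\rho^2$ |
| 864c | $r(r^2+4r+16)^2/(r-3)$ | $1+\rho+3\rho^2+\cdots$ |

They are $S$-units of absolute norms $6^5$, $6^{10}$ and $2^{35}$. Hence each is a unit up to rational numbers and fifth powers.

The first two expansions are nonconstant with no linear term, so they are not powers of $g$. In case 864c, $g$ is proportional to $(1+\rho)^2$ modulo $\rho^3$, so the third is not a power of $g$ either. ∎

*Proof of Proposition 3.* Frobenius reciprocity maps $\operatorname{Ind}_K^{\mathbb Q}\eta$ onto $\operatorname{Sym}^2W[5]=A(1)$. The induced module is self-dual, so we get
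$$0\to A(n+3)\to\operatorname{Ind}_K^{\mathbb Q}\eta(n)\to A(n+1)\to0 .$$
This sequence stays exact on inertia invariants at 5. Only $n\equiv2\pmod 4$ needs checking. There the middle term has nonzero invariants, because $\eta(2)$ is unramified at $\mathfrak p$, while $A(1)$ has none. Now apply Lemma 5 and Shapiro's lemma. ∎

The same sequence shows that $H^1(K_v,\eta(n))=0$ when $v$ lies above an additive prime of $W$.

## 4. Descent functions and logarithms

### 4.1. Two steps of $\pi$-descent

The automorphism $w\mapsto\zeta w$ makes $\mathcal T=T_5J$ a free $\mathbb Z_5[\zeta]$-module of rank 2. Put
$$\Xi(t)=\prod_{m=1}^4R(\zeta^mt)^m .$$
This is the usual derivative construction of Kummer theory.

**Lemma 6.** *We have $\mathcal T/\pi^2\mathcal T=B_1\oplus B_2$, with exact sequences*
$$0\to\eta(2)\to B_1\to\eta(1)\to0,\qquad0\to\eta\to B_2\to\eta(3)\to0.$$
*Call the outer terms the bottom and the top of $B_i$.*

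*(a) Over $K(\zeta,b_1)$, the extension class of $B_i$ is a nonzero multiple of the Kummer class of $s_i(P_0)$.*

*(b) The descent class of a degree zero divisor $D$ in the top of $B_i$ is $\tau_i(D)$ modulo fifth powers.*

*(c) Let $N\supset K(\sqrt5,b_1)$ be a field not containing $\zeta$. Let $D=\sum n_aP_a$ have degree zero, with $P_a\in C(N)$ and $\tau_i(P_a)=t_a^5$ for some $t_a\in N$. Then the class of $D$ in $H^1(N,B_i)$ comes from a unique class $y_i(D)$ in the bottom. Its restriction to $N(\zeta)$ is $\prod\Xi(t_a)^{n_a}$.*

*Proof.* Adjoin $t=\tau_i^{1/5}$, and then $\Xi(t)^{1/5}$, to the function field of $C$. Both radicands have divisor divisible by 5, so the cover is étale. We have
$$\Xi(\zeta t)=\Xi(t)R(t)^5/s_i,\qquad s_i=s_i(P_0)\,w^{\pm5}.$$
So the cover is geometrically Galois with group $B_i\cong(\mathbb Z/5)^2$. It is stable under $w\mapsto\zeta w$, which acts nontrivially on $B_i$. The same formula gives (a).

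Modulo fifth powers, replacing $\zeta$ by $\zeta^a$ raises $\Xi$ to the power $1/a$, and $t\mapsto-1/t$ inverts $\Xi$. So $B_i$ is a $G_K$-stable quotient of $\mathcal T/\pi^2$ with the stated constituents.

The functions $\tau_1,\tau_2$ are geometrically independent modulo fifth powers. By Nakayama's lemma $\mathcal T/\pi^2\to B_1\oplus B_2$ is surjective, hence bijective. Finally, the descent class of a divisor is the sum of the fibres of the cover above its points. This gives (b) and (c). ∎

We also write $y_i(D)$ over $K$, whenever the top class of $D$ vanishes. By the lemma, $\pi^a\mathcal T/\pi^{a+1}\mathcal T\cong\eta(a+1)\oplus\eta(a+3)$.

### 4.2. Logarithms

**Lemma 7.** *Let $N/\mathbb Q_5$ be finite, with integers $\mathcal O$ and maximal ideal $\mathfrak m$. Let $g\in\mathcal O[X]$ have degree $d\in\{1,2\}$, with $g(0)\neq0$ and separable reduction of degree $d$. On the curve $y^2=g(w^5)$, let $U=\{|w|\le1,\ |y|=1\}$. Let $\log$ be the abelian logarithm for the basis $w^{m-1}dw/y$, $1\le m\le2d$.*

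*(a) There are integral analytic functions $F_m\equiv w^m/(my)\pmod5$ on $U$ such that $\log D=(F_m(D))_m$ for all degree zero divisors $D$ on $U$.*

*(b) Fix a Galois-stable set of $2d$ points of $U(N^{\rm ur})$ whose $w$-coordinates have distinct residues. Every vector in $\mathfrak m\mathcal O^{2d}$ is the logarithm of an $N$-rational divisor obtained by moving these points within their residue discs.*

*(c) Every vector in $\mathcal O^{2d}$ is the logarithm of a divisor on $U(N^{\rm ur})$.*

*Proof.* With $X=w^5$, a primitive of $w^{m-1}dw/y$ on $U$ is
$$F_m=w^m\sum_{n\ge0}m^{-n-1}\Big(-5X\frac d{dX}\Big)^n\frac1y .$$

Suppose $\operatorname{div}f$ is supported on $U$. The standard model of the curve is normal with integral special fibre. So, after scaling, $f$ is a unit at the finitely many points of the special fibre outside $U$. If its reduction is constant, scale it to be 1.

The zeros of $1-c+cf$ then lie in $U$ for all $|c|\le1$ outside finitely many residue classes, which do not include those of 0 and 1. On this connected affinoid, the sum of $F_m$ over the zeros is analytic in $c$. By Abel's theorem its derivative vanishes. Hence $F_m(\operatorname{div}f)=0$.

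So $(F_m)$ is a homomorphism on the divisor classes in question. It agrees with $\log$ near the origin, hence everywhere. This proves (a).

The Jacobian determinant of $\sum_aF(P_a)$ at points as in (b) is a unit times a Vandermonde determinant. Hensel's lemma gives (b). Over $\overline{\mathbb F}_5$ the image of this étale map is open, so its differences fill $\overline{\mathbb F}_5^{\,2d}$. This gives (c). ∎

### 4.3. The divisor $(P-P_0)/5^n$

Assume we are in case 864a, b or c. Write $v(\lambda-1)=n+1$ in $k$. By Lemma 2, $n\ge1$.

At $\mathfrak p$, apply Lemma 7 to the model $Y_2^2=s_2^2+22s_2+125$. Since $\tau_2(P)=\lambda^5b_2$, we get
$$\log_{\mathfrak p}(P-P_0)\equiv0\pmod{5^{n+1}}.\tag{6}$$

At $\mathfrak P$, use the coordinates $w$ and $Y/Y_0$. By (4), $w(P)=1+5^n\delta$ with $\delta$ a unit of $K_{\mathfrak P}$. Let $D$ be any divisor on $U(K_{\mathfrak P}^{\rm ur})$ with
$$\log D=5^{-n}\log_{\mathfrak P}(P-P_0)\equiv(\delta,\delta,\delta,\delta)\pmod5 .$$
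Write $\sum_D$ for summation over $D$ with multiplicities. Put $\mu=\delta/Y_0$ and $\Phi=\sum_Ds/Y$.

Lemma 7 gives $\sum_Dw^m/Y\equiv m\mu\pmod 5$ for $1\le m\le4$. Taking fifth powers, $\sum_Ds^m/Y^5\equiv m\,s_0^m\mu^5$. Modulo 5 we also have
$$\frac sY\equiv\frac{s^5+4s^4+4s^3}{Y^5},\qquad\frac Ys\equiv\frac{s^5+s^4+2s^3+3s^2}{Y^5}.$$
Therefore
$$\Phi-\Phi^5\equiv\mu^5s_0^3(s_0+2),\qquad\sum\nolimits_D\frac Ys\equiv\Phi^5-\mu^5Y_0^4\pmod5.\tag{7}$$

### 4.4. Local pairings

Put $M=E(\zeta)$, with unit filtration $U^a$. Its valuation gives $5,\pi,T$ the values $20,5,4$.

The Hilbert symbol of order 5 on $M$ is trivial on $U^a\times U^b$ if $a+b>25$, or if $a+b=25$ and $5\mid a$. If $a+b=25$ and $5\nmid a$, it pairs the graded pieces perfectly. Up to a nonzero scalar, it computes the Tate pairing of $\eta(m)$ with $\eta(1-m)$ at $\mathfrak P$.

## 5. Cases 864b and 864c

Here $\bar s=1$ and $k\neq\mathbb Q_5$. Every $\eta(m)$ is nontrivial at both $\mathfrak p$ and $\mathfrak P$, so $J$ has no 5-torsion over either completion. By Proposition 3 and dévissage, a point of $J(K)$ that is divisible by 5 at both primes is divisible by 5 in $J(K)$.

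At both primes, the model used in §4.3 reduces to $y^2=2(w^{10}+2w^5)$. It has the points
$$(1,1),\quad(2,1),\quad(\sqrt2,\,1-2\sqrt2),\quad(3+\sqrt2,\,1+2\sqrt2).$$
The traces to $\mathbb F_5$ of $(w^m/y)_{1\le m\le4}$ at these points are
$$(1,1,1,1),\quad(2,4,3,1),\quad(1,3,2,1),\quad(1,3,1,0).$$
These vectors are independent. By Lemma 7(a) and (b), every integral vector is the logarithm of a rational divisor whose points are defined over the unramified quadratic extension.

Choose $D$ in this way. Using (6), we obtain $Q\in J(K)$ with
$$5^nQ=P-P_0,\qquad Q\in5J(K_{\mathfrak p}),\qquad Q\equiv D\pmod{5J(K_{\mathfrak P})}.$$

The class $\tau_2(Q)$ is trivial at $\mathfrak p$, and by (2) also at $\mathfrak P$. By Proposition 3 it is trivial. So $y=y_2(Q)\in H^1_S(K,\eta)$ is defined. It vanishes at $\mathfrak p$ and at the primes above 6. Global reciprocity with $b_1\in H^1_S(K,\eta(1))$ gives
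$$(y,b_1)_M=1.\tag{8}$$
We now show that this is false.

We have $R(t)=-(t-\varepsilon^{-1})(t+\varepsilon)/t$. For $t$ as in (2), modulo $\pi^2\mathcal O_E[\zeta]$,
$$\frac{R(\zeta^mt)}{R(\zeta^m\varepsilon^{-1})}\equiv1+\frac{2\varepsilon\sqrt5\,\Delta}{m\pi},\qquad\text{so}\qquad\frac{\Xi(t)}{\Xi(\varepsilon^{-1})}\equiv1-\frac{\sqrt5}{\pi}\Delta .$$
By Lemma 6(c), $y$ is represented in $M$ by an element congruent to $1-\frac{\sqrt5}{2\pi}\sum_DY/s$.

Since $D$ is rational, $Y_0\Phi\in K_{\mathfrak P}$. So $\Phi^5=-\Phi$ in the residue field. The first congruence in (7) then gives $\Phi^5\equiv\mu^5$. Since $Y_0\equiv z_0+z_0^{-1}\pmod 5$, the second gives
$$y\equiv1+c\pi\mu^5\,(z_0^4+4z_0^2+4z_0^{-2}+z_0^{-4})\pmod{\pi^2\mathcal O_E[\zeta]},\qquad c\in\mathbb F_5^\times .\tag{9}$$
As $y\in U^5$ and $b_1/z_0\in U^{20}$, we have $(y,b_1)_M=(y,z_0)_M$.

For $a\in\pi\mathcal O_k[\zeta]$ and $5\nmid m$, the Steinberg relation and the projection formula give
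$$(1-az_0^m,z_0)_M^{\,m}=(1-a^5b_2^m,\,a)^{-1}_{k(\zeta)} .$$
The right side is trivial if $\pi^2\mid a$. In that case $(1-a,z_0)_M=(1-a,b_2)_{k(\zeta)}$ is trivial too. So $z_0$ pairs trivially with $1+\pi^2\mathcal O_E[\zeta]$.

If $a=\pi a'$, then $1-a^5b_2^m$ defines an unramified Kummer extension of $k(\zeta)$. Hence
$$(1-\pi a'z_0^m,z_0)_M=\zeta^{\pm\operatorname{Tr}(a'\bar z^{\,m})/m},$$
with a fixed sign and with $\operatorname{Tr}$ the trace of $\mathbb F_{25}/\mathbb F_5$.

In the residue field, $\bar z^{-1}-\bar z=2$ and $\bar z^2+\bar z^{-2}=1$. By (9), the exponent of $(y,z_0)_M$ is a nonzero multiple of
$$\operatorname{Tr}\Big(\mu^5\Big(\frac{\bar z^4-\bar z^{-4}}4+2(\bar z^2-\bar z^{-2})\Big)\Big)=\operatorname{Tr}(-2\mu^5Y_0)=4\delta\ne0 .$$
This contradicts (8). Cases 864b and 864c do not occur.

## 6. Case 864a

Here $\bar s=4$ and $k=\mathbb Q_5$. The Jacobian now has local 5-torsion, which we control with explicit units.

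**Lemma 8.** *For $i=1,2$, no class in $H^1_S(K,\eta(1))$ is trivial at $\mathfrak p$ and equal to $s_i(P_0)$ at $\mathfrak P$.*

*Proof.* We have $K=\mathbb Q(\gamma)$ with $\gamma^6-10\gamma^3-6\gamma+5=0$ and $s_0=-\gamma^3$. Also $L:=K(b_1)=K(\beta)$ with $\beta^2=6\gamma$.

The group $H^1(K,\eta(1))$ is the minus part of $L^\times/L^{\times5}$. The minus part of the 5-class group of $L$ vanishes, since $\operatorname{Sel}(K,\eta)=0$. The unit ranks of $L$ and $K$ are 7 and 3. So the classes in $H^1_S$ with valuation divisible by 5 above $\mathfrak P$ form a space of dimension 4. A class as in the statement would lie in this space.

The space contains the following elements, whose norms to $K$ are $-1,-1,-1,1$:
$$\begin{aligned}
6c_1&=-3\gamma^3+33+(\gamma^5+2\gamma^4-11\gamma^2-18\gamma-5)\beta,\\
6c_2&=-2\gamma^5-2\gamma^4+2\gamma^3+20\gamma^2+22\gamma+18+(-\gamma^5-\gamma^4+11\gamma^2+9\gamma+12)\beta,\\
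6c_3&=-2\gamma^5-2\gamma^4+5\gamma^3+14\gamma^2-2\gamma-3+(-\gamma^5+7\gamma^2+4\gamma-1)\beta,\\
20c_4&=(\gamma^3-5+\beta)^2 .
\end{aligned}$$

At $\mathfrak p$, the element $\beta$ is a uniformizer of $L$. For a unit $a_0(1+a_1\beta+\cdots)$, put $G=a_1\bmod5$.

At $\mathfrak P$, the element $X=\gamma-1$ is a uniformizer, with
$$X^5(6+X)=5(2+6X+3X^2-2X^3-3X^4).$$
Embed $L$ in $K_{\mathfrak P}$ so that $\beta\equiv11+8X+3X^2+X^3\pmod{X^7}$.

Elements of $\mathbb Z_5^\times$, and units congruent to 1 modulo $X^7$, are fifth powers in $K_{\mathfrak P}$. Also $1-X^5$ equals $(1-X^6)^2$ modulo fifth powers. So the elements $1-X^m$ with $m=1,2,3,4,6$ form a basis of the units modulo fifth powers.

For $p\in1+X\mathbb Z_5[[X]]$, write $-Xp'/p=\sum g_mX^m$. Expanding $p$ as a product of powers of the $1-X^m$ shows that
$$g_1,\ g_2,\ g_3,\ g_4,\ \text{ and }\ I=g_6+\tfrac25(g_5-g_1)\pmod 5$$
are linear coordinates on this group. Substitution and Newton's identities give the following table.

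| element | representative at $\mathfrak P$ | $(g_1,g_2,g_3,g_4)$ | $I$ | $G$ |
|---|---|---|---|---|
| $c_1$ | $1+9X+2X^2+4X^3+3X^4$ | $(1,2,3,3)$ | 2 | 0 |
| $c_2$ | $1+9X+2X^3+4X^4$ | $(1,1,0,2)$ | 4 | 4 |
| $c_3$ | $1+12X+4X^3+3X^4$ | $(3,4,0,1)$ | 4 | 2 |
| $c_4$ | $(1+23X+3X^2+X^3)^2/5$ | $(2,1,2,3)$ | 1 | 3 |
| $\gamma$ | $1+X$ | $(4,1,4,1)$ | 1 | |
| $5$ | $(1+21X)/(1+3X+4X^2+4X^3+X^4)$ | $(2,0,2,3)$ | 1 | |

The first four rows are independent, so $c_1,\dots,c_4$ form a basis. The functional $g_1-g_2+3I+2G$ vanishes on all of them.

On the local classes in the statement, which are $-\gamma^3$ and $-125\gamma^{-3}$ with $G=0$, it takes the values $3$ and $-3$. ∎

Let $J_1=J$, and let $J_2$ be its quadratic twist by 5. We view their points as the two eigenspaces in $J$ after adjoining $\sqrt5$. The element $\sqrt5\in\mathbb Z[\zeta]$ gives $K$-isogenies $J_{i'}\to J_i$.

**Lemma 9.** *Let $Q\in J_i(K)$. Suppose that for $v=\mathfrak p$ and $v=\mathfrak P$ it lies in $\sqrt5J_{i'}(K_v^{\rm ur})+J_i(K_v^{\rm ur})_{\rm tors}$. Then $Q\in\sqrt5J_{i'}(K)$.*

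*Proof.* Neither $s_1(P_0)$ nor $s_2(P_0)$ is a fifth power in $K_v^{\rm ur}(\zeta)$. At $\mathfrak P$ this follows from the table. At $\mathfrak p$ the first has valuation 3, and the second is $9$ modulo 25. By Lemma 6(a), all 5-primary torsion over $K_v^{\rm ur}(\zeta)$ is therefore killed by $\pi$.

The group $J[\pi]$ has basis $Z_i=\frac15\operatorname{div}\tau_i$, with characters $\eta$ and $\eta(2)$. So the 5-primary torsion of $J_i(K_v^{\rm ur})$ is $\langle Z_i\rangle$ at $\mathfrak P$ and $\langle Z_{i'}\rangle$ at $\mathfrak p$. Modulo $\sqrt5J_{i'}(K_v^{\rm ur})$, write $Q\equiv mZ_i$ at $\mathfrak P$ and $Q\equiv m'Z_{i'}$ at $\mathfrak p$.

For the twist $J_i$, the module $B_i$ has top $\eta(1)$ and bottom $\eta(2)$. Modulo fifth powers,
$$\tau_i(Z_i)=s_i(P_0)^{-2},\qquad\tau_i(Z_{i'})=-\varepsilon^{\pm10}=1 .$$
The first value is computed from leading coefficients in $w^{\pm1}$. Since $\eta(1)$ has no nonzero unramified local classes above 5, Lemma 8 gives $m=0$. Proposition 3 then shows that $\tau_i(Q)$ is trivial.

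So $y_i(Q)\in H^1_S(K,\eta(2))$ is defined. The two points of $Z_{i'}$ lift to $t=\varepsilon^{-1}$ and $t=-\varepsilon$. For $a=1,2,3,4$, the values $R(\zeta^a\varepsilon^{-1})$ are
$$-\sqrt5\,\zeta,\quad\sqrt5\,\zeta^3,\quad\sqrt5\,\zeta^2,\quad-\sqrt5\,\zeta^4,$$
where $\zeta+\zeta^{-1}=\varepsilon^{-1}$. Thus $\Xi(\varepsilon^{-1})=-5^5\zeta^4$, and $\Xi(-\varepsilon)$ is its inverse modulo fifth powers. Up to an unramified class, $y_i(Q)$ is therefore $\zeta^{\pm3m'}$ at $\mathfrak p$.

Pair $y_i(Q)$ with $b_2\in H^1_S(K,\eta(3))$. At $\mathfrak P$, $b_2$ is a fifth power by (2). At $\mathfrak p$ it is a unit, and $(\zeta,b_2)_{\mathbb Q_5(\zeta)}\ne1$ because $\nu$ is a unit. Reciprocity gives $m'=0$.

The descent class of $Q$ in $B_1\oplus B_2$ is thus unramified above 5. The tops have no inertia invariants, so Proposition 3 shows that this class vanishes. ∎

By (6) and Lemma 7(c), $P-P_0$ lies in $5^nJ(K_v^{\rm ur})$ plus torsion at both primes. Applying Lemma 9 a total of $2n$ times gives $Q\in J(K)$ with $5^nQ=P-P_0$.

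Over $K_{\mathfrak P}^{\rm ur}$, the point $Q$ differs from the divisor $D$ of §4.3 by torsion. So $\tau_1(Q)$ equals $\tau_1(D)$ times a power of $s_0$, modulo fifth powers. Since $Q$ is rational and $E=K_{\mathfrak P}$, the slope of $\tau_1(D)$ lies in $\mathbb F_5$.

At every point of $U(K_{\mathfrak P}^{\rm ur})$, the function $s=s_0w^5$ has slope $\alpha$. Also $d\tau_1/\tau_1=-ds/Y$. So the slope of $\tau_1(D)$ is $-\alpha\Phi$, with $\alpha\in\mathbb F_5^\times$.

But (7) shows that $\Phi-\Phi^5$ is a unit, so the residue of $\Phi$ is not in $\mathbb F_5$. Case 864a does not occur.

## 7. Cases 96a and 54a

Let $q$ be the multiplicative prime of $W$. So $q=3$ in case 96a and $q=2$ in case 54a. There is a degree one prime $\mathfrak q\mid q$ of $K$ with $v_{\mathfrak q}(s_0)=2$ or $9$ respectively.

Since $v_{\mathfrak q}(s(P))\equiv v_{\mathfrak q}(s_0)\pmod5$, the invariant $j$ is not $q$-integral. By (1), $v_{\mathfrak q}(s(P))$ is positive and congruent to $-3$, respectively $-6$, modulo 25.

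Above $\mathfrak q$ we have $v(\tau_2)=\pm v(s)$ at both $P$ and $P_0$. The two signs agree, because $\tau_2(P)/b_2=\lambda^5$. Hence $v(\lambda)\equiv\pm1$, respectively $\pm3$, modulo 5. In particular $\lambda$ is not a fifth power.

By (1), $\lambda$ defines a class in $H^1_S(K,\eta(3))$. If $\lambda\equiv1\pmod{25}$ in $k$, this class is trivial at $\mathfrak p$. By (4) and (2) it is then trivial at $\mathfrak P$ as well. This contradicts Proposition 3.

Only the exception in Lemma 2 remains. So assume we are in case 54a, with
$$v(\lambda-1)=1,\qquad\bar s=2,\qquad\alpha^2=2,\qquad\nu\equiv-\alpha .$$

**Step 1: a global class.** At $\mathfrak P$, (4) gives $\tau_1(P)/b_1\equiv\lambda\pmod{25}$. By the second formula in (5), this equals $a^5$ with $a-1$ a uniformizer of $E$. At $\mathfrak p$ it is a fifth power by (2). By Proposition 3 it is a global fifth power. So
$$y=y_1(P-P_0)\in H^1_S(K,\eta(2))$$
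is defined. We claim that it vanishes at all primes above $S$ except $\mathfrak P$.

At $\mathfrak p$, the lifts (2) of $P$ and $P_0$ agree modulo 25, so Lemma 6(c) gives $y=0$.

At $\mathfrak q$, the equality of signs above shows that $P$ and $P_0$ reduce to the same cusp with $s=0$. Their lifts $\tau_1^{1/5}\in\mathbb Q_2(\sqrt5)$ agree modulo 2, and $\Xi$ is a unit there. So $y=0$ again.

At the other prime above 2, the character $\eta$ is trivial and the residue field is $\mathbb F_2$, so the local $H^1$ vanishes. It also vanishes above 3. This proves the claim, and reciprocity gives
$$(y,\xi)_M=1\qquad\text{for all }\xi\in H^1_S(K,\eta(3)).\tag{10}$$

**Step 2: in $M$, the class $y$ is represented by an element of $U^3\smallsetminus U^4$.** Let $t^5=b_1$ and $M'=M(t)$. Since $b_1\equiv\bar z(1+T)\pmod5$, the extension $M'/M$ is cyclic with ramification break $25-4=21$.

Let $\bar t$ be the root of unity in $k$ congruent to $t$. In $M'$, the elements $\pi$, $a-1$ and $t-\bar t$ have valuations $25$, $20$ and $4$.

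We have $\sum_{m=1}^4m^e\equiv0\pmod5$ for $e=2,3$, and this sum is $-1$ for $e=4$. Taylor expansion therefore gives, as an identity of functions of $t$,
$$\Xi/R^{10}\equiv1-\tfrac16\pi^3\,\partial^2\alpha\pmod{\pi^4}.$$
By Lemma 6(c), the class of $y$ in $M'$ is that of $\Xi(at)/\Xi(t)$. So it is represented by
$$1-\tfrac16\pi^3(a-1)\,(\partial^3\alpha)(t)+(\text{terms of valuation}\ge115).$$

Divide $y$ by $1-\frac16\pi^3(a-1)(\partial^3\alpha)(\bar t)$, which lies in $U^{19}\subset M$. Call the result $y'$. We have $\partial^4\alpha\equiv\alpha-\alpha^5\pmod 5$, and this is nonzero at $\bar t$ because $\bar t\notin\mathbb F_5$. So in $M'$, the class $y'$ is represented by 1 plus an element of valuation exactly 99. Its Kummer extension of $M'$ has break $125-99=26$.

If $y$ were in $U^4M^{\times5}$, then $y'$ would have break at most 21 over $M$. It would then have break at most 21 over $M'$. So $y\notin U^4M^{\times5}$.

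Finally, $\operatorname{Gal}(M/E)$ acts on $y$ by the cube of the cyclotomic character. It acts on $U^m/U^{m+1}$ by the $m$-th power, and trivially on the value group. Step 2 follows.

**Step 3: the pairing with $y$.** For $f\in\mathcal O_E$, let $[f]$ be the class of $(1+\sqrt5f)/(1-\sqrt5f)$ in $M^\times/M^{\times5}$. It is additive in $f$ and depends only on $f$ modulo $T^4$.

Put $\Theta=T^5/5$ and $x=\Lambda/\nu$. By (3), $\Theta=\nu(1-x)$. Modulo $T^4$, the element $\Lambda$ is the truncated logarithm of $1+T$, and $x$ lies in $K_{\mathfrak P}$. Define a linear form $\varphi$ on $\mathbb F_5[x]/(x^4)$ by
$$(y,[\alpha f/\Theta^2])_M=\zeta^{\varphi(f)} .$$
The class $[\alpha x^3/\Theta^2]$ spans the eigenline of $U^{22}/U^{23}$ dual to the eigenline of $y$ in $U^3/U^4$. By Step 2, $\varphi(x^3)\neq0$.

Let $\varpi=\sqrt5/T^2$. For $c\in\mathcal O_k$, expansion gives
$$\Big(\frac{1+c\varpi}{1-c\varpi}\Big)^5=\Big[\frac{c^5+c\nu T^3}{\Theta^2}\Big].\tag{11}$$
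So these classes are trivial. Taking $c\equiv\alpha$ gives $\varphi(1+x^3)=0$.

Next take a point of $U(E)$ with $w=1$ or $w=2$, and let $e\in\mathcal O_k$. Let $D'$ be the difference of the two nearby points with $w$-coordinates $w(1\pm e\varpi)$. Then $\tau_2(D')$ is trivial by (2). Since $d\tau_1/\tau_1=-ds/Y$,
$$\tau_1(D')^{-1}=\Big[\frac sY\cdot\frac{e^5+e\nu T^3}{\Theta^2}\Big]=\Big[\frac{4(e/Y)^5(s^4+s^3)}{\Theta^2}\Big].$$
The second equality uses $s/Y\equiv(s^5+4s^4+4s^3)/Y^5$, and (11) with $c\equiv es/Y$.

Over $E(\sqrt5)$, the descent classes of $P-P_0$ and $\sqrt5D'$ in $H^1(J[5])$ are orthogonal, by Tate duality. They come from $\pi\mathcal T/5\mathcal T$ and $\pi^2\mathcal T/5\mathcal T$ respectively. The Weil pairing induces a perfect $G_K$-equivariant pairing between $\pi\mathcal T/\pi^2\mathcal T$ and $\pi^2\mathcal T/\pi^3\mathcal T$, which matches $\eta(2)$ with $\eta(3)$. Hence $(y,\tau_1(D'))_M=1$.

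Varying $e$ and $w$ gives $\varphi(s_0^3)=\varphi(s_0^4)=0$. Expanding $s_0\equiv R(z_0)$ modulo $x^4$, we find $s_0\equiv2+x+3x^2+2x^3$. So, up to constants,
$$s_0^3\equiv1+4x+4x^2+2x^3,\qquad s_0^4\equiv1+2x+x^3 .$$
These three vanishing conditions determine $\varphi$ up to a nonzero scalar:
$$\varphi(a_0+a_1x+a_2x^2+a_3x^3)=a_0-a_2-a_3 .\tag{12}$$

**Step 4: the contradiction.** For the form $h=h_{22}$, the point $(-1:1)$ has $j=-51^3/2$. Hence
$$\xi=t_2(-1:1)/t_2(1:0)$$
is an $S$-unit, and it defines a class in $H^1_S(K,\eta(3))$.

Since $-51^3/2\equiv2\pmod5$, the coordinate $z$ of $(-1:1)$ has residue $\bar z$ or $-1/\bar z$. We have $h\equiv u^{10}(2u^2+uv+v^2)\pmod 5$, so the quadratic factor of $h$ at $\mathfrak p$ has irreducible reduction. Thus $z$ separates the points $(-1:1)$ and $(1:0)$ of $\mathbb P^1(\mathbb F_5)$. Therefore $z\equiv-(1+T)/\bar z\pmod5$.

By (2) and $\alpha(-1/z)\equiv-\alpha(z)$, the class of $\xi$ in $M$ is a nonzero multiple of
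$$\big[\alpha(\bar z(1+T))+\alpha(\bar z/(1+T))\big]=\big[2\alpha+(\alpha/\bar s)\Lambda^2\big]=\big[(2+x^2)\alpha\big].$$
But $(2+x^2)(1-x)^2\equiv2+x+3x^2+3x^3$, and (12) takes the value 1 on this polynomial. This contradicts (10).

Cases 96a and 54a do not occur. This completes the exclusion of (b).

## 8. Case (a) without GRH

Let $u\neq0$ and $v$ be as in Theorem A(a). Taking the norm shows that
$$\mathcal N=25u^{12}+275u^9v^3-165u^6v^6-55u^3v^9+v^{12}$$
is a fifth power. If $5\mid\mathcal N$, then $5\mid v$ and $v_5(\mathcal N)=2$. If $3\mid\mathcal N$, then $u\equiv v\pmod3$ and $v_3(\mathcal N)=4$. So $\mathcal N$ is prime to 15.

Fifth powers in $\mathbb Z[\varepsilon]$ are rational modulo 5. Hence $5\mid u$.

### 8.1. A genus 2 curve

Let $\Omega=\mathbb Q(\zeta_{15})$. It has class number one and a single prime above 5. Over its real subfield $\Omega^+$ we have $\mathcal N=\prod_{m=1}^4l_m$, with $l_m=v^3-\theta_mu^3$. Here $\theta_1>\theta_2$ are the roots of $X^2-\frac{55+27\sqrt5}2X-5$, and $\theta_3>\theta_4$ are the roots of its conjugate.

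The differences of the $\theta_m$ are supported above 15. So the $l_m$ are pairwise coprime, and each generates the fifth power of an ideal. Since $\mathcal N\equiv v^{12}$ and $l_m\equiv v^3$ modulo 125, each $l_m$ is a fifth power locally at 5. Thus $\Omega(l_m^{1/5})/\Omega$ is unramified, and $l_m$ is a fifth power in $\Omega^+$.

Put $e=(\theta_1-\theta_3)/(\theta_2-\theta_3)$ and $\varpi=1-e$. Then
$$\varpi^4-45\varpi^3+95\varpi^2-45\varpi-5=0.\tag{13}$$
So $e$ is a unit of norm 1, and $\varpi$ generates the prime of $\Omega^+$ above 5.

We have $l_1-el_2=\varpi l_3$. Hence $w^5=l_1l_2/l_3^2$ and $y=(l_1+el_2)/l_3$ define an $\Omega^+$-point $P$ on
$$C':\quad y^2=4ew^5+\varpi^2 .$$
This curve has good reduction outside 5, as the model $y^2+\varpi y=ew^5$ shows. It also has the point $P_0=(1,1+e)$. Let $J'$ be its Jacobian.

Let $N$ be the completion of $\Omega^+$ at 5, and normalize $v(5)=1$. We have
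$$w^5=1-(\theta_1+\theta_2-2\theta_3)u^3/v^3+\cdots,$$
and the coefficient has valuation $\frac12$. So $P$ lies in the residue disc of $P_0$, and $w(P)-1$ is a unit times $\sqrt5^{\,n}$ with $n>0$ odd.

### 8.2. Dividing the point

Let $P_1\in C'(N)$ have $w=-1$, and let $\iota$ be the hyperelliptic involution. By Lemma 7, the logarithms of $P_0-\iota P_0$ and $P_1-\iota P_1$ reduce to nonzero multiples of $(1,3)$ and $(1,2)$.

The endomorphism $\sqrt5\in\mathbb Z[\zeta]$ of $J'$ multiplies the two logarithms by $\sqrt5$ and $-\sqrt5$. So there is a divisor
$$D=n_0(P_0-\iota P_0)+n_1(P_1-\iota P_1)+D'$$
over $N$ such that $\sqrt5^{\,n}D-(P-P_0)$ is torsion. Here $D'$ is a sum of differences of $N$-points lying in the same residue disc. The reduction of $\log D$ is a nonzero multiple of $(1,-1)$, so $5\nmid n_1$.

The group $J'[\pi]$ is rational over $\Omega$. So all 5-power division points of $J'(\Omega)$ generate a pro-5 extension of $\Omega$, unramified outside 5.

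Its decomposition group at 5 is the whole Galois group. Otherwise it would lie in a normal subgroup of index 5, giving an unramified quintic extension of $\Omega$. This is the classical argument for regular primes. It follows that the class of $D$ lies in $J'(\Omega)$, up to torsion of order prime to 5.

### 8.3. The contradiction

The function $f=(y-\varpi)/(y+\varpi)$ has divisor divisible by 5. By §8.2, $f(D)$ is the localization of a class in $\Omega^\times/\Omega^{\times5}$ unramified outside 5. The norm of that class to $\mathbb Q$ is a power of 5 times a fifth power. Since $f(D)$ is a local unit,
$$\operatorname{Tr}_{N/\mathbb Q_5}\log f(D)\equiv0\pmod{25}.$$
Now $f(P_0)=e$ has norm 1, and $f(D')\equiv1\pmod{\varpi^6}$. Since $5\nmid n_1$, we get $\operatorname{Tr}\log f(P_1)\equiv0\pmod{25}$.

Put $\kappa=\varpi/(2\sqrt e)\in N$. Up to sign,
$$\log f(P_0)=2\operatorname{arsinh}\kappa,\qquad\log f(P_1)=2\operatorname{arsinh}(\sqrt{-1}\,\kappa).$$
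Both traces vanish modulo 25. Hence so does the trace of the part of the series $\operatorname{arsinh}\kappa$ in degrees congruent to 3 modulo 4. All terms of this part except $-\kappa^3/6$ have valuation greater than 1. So $\operatorname{Tr}\kappa^3\equiv0\pmod{25}$.

However, $\pm8\kappa^3\equiv\varpi^3+\frac32\varpi^4\pmod{\varpi^5}$. By (13), $\operatorname{Tr}\varpi^3\equiv10$ and $\operatorname{Tr}\varpi^4\equiv20\pmod{25}$. Thus $\pm8\operatorname{Tr}\kappa^3\equiv15\pmod{25}$, a contradiction.

Neither (a) nor (b) can occur, and Theorem 1 follows. ∎
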